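# EXACT DISTRIBUTION-FREE PREDICTION INTERVALS OF ORACLE LENGTH IN THE FAY–HERRIOT MODEL

Claude

*Autonomous unpublished manuscript*

Empirical Bayes prediction intervals for small area means are usually justified asymptotically. The known bounds on their coverage error are polynomial when the random effects follow a parametric law, and logarithmic in general nonparametric classes. We show that the coverage error can be removed altogether. For the Fay–Herriot model with $n$ areas, $p$ covariates and an arbitrary random effects distribution, we construct a predictive distribution whose intervals have exactly their nominal coverage, at every level, in every area and for every $n$. If the random effects have finite variance and $p/n\to0$, it converges to the posterior distribution of an oracle who knows the whole model. We also construct exact intervals whose average length exceeds that of the shortest oracle intervals by $O(\log\log n/\sqrt{\log n})$ when $p\le n^{1-\varepsilon}$. Both constructions are minimax rate optimal. Finally, in the balanced model with normal random effects, distribution-free validity is compatible with excess length $O(n^{-1})$ if and only if the model variance is at least the sampling variance.

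## 1. Introduction

A survey rarely collects enough data in a county or a small demographic group to support a useful direct interval estimate. Mixed models give much shorter intervals, because they pool information over areas. The gain comes from a distribution for the area effects. These effects are never observed, so their distribution is the part of the model that is hardest to check.

We consider the area level model of Fay and Herriot (1979),

$$
Y_i=\theta_i+e_i,\qquad \theta_i=\mathbf x_i^T\beta+v_i,\qquad i=1,\dots,n. \tag{1.1}
$$

The covariates $\mathbf x_i\in\mathbb R^p$, $p\ge1$, are known, and the sampling errors $e_i\sim N(0,D_i)$ have known variances $D_i>0$. The random effects $v_i$ have a common distribution $G$, and all the $e_i$ and $v_i$ are independent. Both $\beta$ and $G$ are unknown. Following Morris (1983), coverage is computed under the joint law of the effects and the data. We call an interval $I_i$ *exact* if

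$$
\mathbb P(\theta_i\in I_i)=1-\alpha\qquad\text{for every }\beta\text{ and every distribution }G. \tag{1.2}
$$

For normal mixed models, Chatterjee, Lahiri and Li (2008) approximated the whole distribution of the prediction error by the parametric bootstrap. In model (1.1) they obtained coverage error $O(p^3n^{-3/2})$, assuming that $G$ is a nondegenerate normal law, that leverages are small and that $p^2/n\to0$. Their work belongs to a long effort to combine two properties. One is the correct coverage of the direct interval, which satisfies (1.2) but borrows no strength. The other is the short length available to an *oracle* who knows $\beta$ and $G$. For unknown $G$ the combination looks unlikely, since recovering $G$ is a Gaussian deconvolution problem with logarithmic rates.

In this paper we prove that the two properties are compatible, and we determine the cost. Theorem 3.1 gives a nonrandomized predictive distribution function $\hat F_i$ for which $\hat F_i(\theta_i)$ is exactly uniform. This requires no condition on $n$, $p$, the design or $G$. Under a second moment condition, $\hat F_i$ converges to the oracle posterior whenever $p/n\to0$. Theorem 3.2 gives exact intervals that attain the smallest oracle length in the limit. Theorem 3.3 gives matching lower bounds. In particular, the minimax excess length of exact intervals is of order $\log\log n/\sqrt{\log n}$.

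The construction uses two devices. First, we add known noise with a compactly supported characteristic function to an observation, and treat that noise as part of the signal. This makes the coverage of any rule unbiasedly estimable. Second, with small probability we replace the rule by a slightly tilted direct interval. The tilt is chosen so that the remaining coverage error cancels by symmetry.

Section 2 reviews earlier work. Section 3 presents the method and the main results. Section 4 treats a normal example, where the cost of robustness changes order at signal-to-noise ratio one. Proofs are in the Appendix.

## 2. A review of empirical Bayes prediction intervals

2.1. *Intervals with asymptotic coverage.* For normal $G$, the plug-in interval of Cox (1975) has coverage error $O(n^{-1})$. Analytic and bootstrap corrections were developed by Morris (1983), Laird and Louis (1987), Hall and Maiti (2006), Chatterjee, Lahiri and Li (2008) and Yoshimori and Lahiri (2014), among others. Chen, Hirose and Lahiri (2024) allow other parametric families. They show that the accuracy of the bootstrap then depends on whether the standardized prediction error is a pivot. All these results need a correctly specified family.

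Armstrong, Kolesár and Plagborg-Møller (2022) center an interval at a linear shrinkage estimator and take the worst critical value over distributions with given moments. Their coverage is asymptotically at least nominal, and is conservative away from the least favorable distribution.

Nonparametric estimates of $G$ were used for intervals by Jiang (2019). Xie (2026) estimates posterior quantiles at the minimax rate over classes of smooth densities, and obtains conditional and marginal coverage errors of logarithmic order. Related asymptotic results appear in Chen, Deb and Ignatiadis (2026) and Han and Zhang (2026). Kim and Sen (2026) characterize the smallest oracle sets. They obtain polynomial rates for coverage and length when $G$ is a Gaussian location mixture.

2.2. *Intervals with finite sample coverage.* Building on Pratt (1963), Burris and Hoff (2020) use the other areas to choose a test of each value of $\theta_i$, and invert these tests. Their intervals are exact even conditionally on $\theta_i$. The oracle interval does not have constant conditional coverage, so this stronger requirement leaves a gap in length even under normality.

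Conformal prediction [Vovk, Gammerman and Shafer (2005)] obtains exact coverage from exchangeability, but ordinarily needs observed values of the target. Zheng, Zhou and Zhu (2026) transfer conformal sets to latent variables through Markov's inequality, which gives conservative coverage. Zhang and Tuoto (2026) show that symmetric errors yield an exact conformal interval for $\theta_i$ when the shrinkage factor is fixed at $1/2$. For noisy labels, Sesia, Wang and Tong (2023) and Cohen, Goldberger and Tirer (2025) calibrate by inverting the noise mechanism.

To our knowledge, no earlier procedure has both finite sample validity for all $G$ and oracle length in the limit. We use several known tools: test inversion and exchangeability as above, the deconvolution kernels of Stefanski and Carroll (1990), and the monotonization argument of Karlin and Rubin (1956). Our way of eliminating $\beta$ is in the spirit of Lei and Bickel (2021).

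## 3. Exact prediction intervals for an arbitrary random effects distribution

We choose units so that $D_i\le1$ for all $i$. We write $\phi$ and $\Phi$ for the standard normal density and distribution function, $z_\alpha=\Phi^{-1}(1-\alpha)$, $|I|$ for Lebesgue measure, $\|\cdot\|$ for the Euclidean norm and $*$ for convolution.

There are two oracle benchmarks. The first is the posterior distribution function $F_i(t)=\mathbb P(\theta_i\le t\mid\mathbf Y)$. The second is

$$
L_i(G)=\inf\{\mathbb E|I|:\ \mathbb P(\theta_i\in I)\ge1-\alpha\},
$$

where $I$ ranges over possibly randomized intervals that may depend on $\mathbf Y$, $\beta$ and $G$. Allowing measurable sets in place of intervals defines $L_i^{\rm set}(G)$. For the oracle, the other areas serve only as randomization. Hence, for a given $\alpha$, both quantities depend only on $G$ and $D_i$.

Fix an area $i$ and put $\sigma^2=D_i$. Call $a:\mathbb R\times[0,1]\to[0,1]$ a *level function* if it has two properties:

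- Every $a(t,\cdot)$ is a distribution function on $[0,1]$ with density at least $c_0$, for some $c_0>0$.
- For every $0<u<1$, the map $\ell_u(t)=t-\sigma\Phi^{-1}(a(t,u))$ is continuous and strictly increasing.

A level function defines a predictive distribution $F(\cdot\mid y)$ through

$$
a(t,F(t\mid y))=\Phi((t-y)/\sigma); \tag{3.1}
$$

see Lemma A.1. The choice $a(t,u)=u$ gives the direct method.

We describe the constructions of the distribution and of the interval together. Let $N=\lfloor(n/p)^{1/4}\rfloor$. Let $N_0$ be a large constant, specified in the Appendix. For the interval it depends on $\alpha$.

*Step 1 (Removing the covariates).* Place the areas in a fixed array with $2N$ rows and $\lfloor n/(2N)\rfloor$ columns, leaving out fewer than $2N$ of them. Let $\Xi$ be the matrix whose $l$th row concatenates the $2N$ covariate vectors in column $l$ of the array. Let $H$ be the orthogonal projection on the column space of $\Xi$. Call area $i$ *regular* if $N\ge N_0$ and $i$ lies in a column $l_0$ with $H_{l_0l_0}\le1/N$. All other areas receive the direct method.

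For a regular area, number the rows so that it lies in the first. Add independent normal noise to every other observation to bring its sampling variance up to one. Denote the results by $\tilde Y_{jl}$, and put

$$
\mu_j=\sum_{l\ne l_0}\frac{H_{l_0l}}{1-H_{l_0l_0}}\,\tilde Y_{jl},\qquad \eta_j=\theta_{jl_0}-\mu_j .
$$

Lemma A.2 shows that the $\eta_j$ are i.i.d. We observe

$$
Y=Y_i-\mu_1=\eta_1+\sigma Z,\qquad W_j=\tilde Y_{jl_0}-\mu_j=\eta_j+Z_j\quad(2\le j\le2N),
$$

where $Z$ and the $Z_j$ are independent standard normal variables, independent of the $\eta_j$.

*Step 2 (Adding known noise).* Let $T=\frac12\sqrt{\log N}$. Take $k=2$ for the distribution and $k=\lceil\log_2T\rceil$ for the interval. Draw $S$ independently from the density

$$
K(s)\propto\left\{\frac{\sin(Ts/(2k))}{Ts/(2k)}\right\}^{2k}.
$$

Its Fourier transform $\check K$ vanishes outside $[-T,T]$. Let $\tilde K$ have Fourier transform $\check K(\omega)e^{\omega^2/2}$, so that $\phi*\tilde K=K$. The density $g$ of $\eta_1+S$ has the unbiased estimator

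$$
\tilde g(t)=N^{-1}\sum_{j=N+1}^{2N}\tilde K(t-W_j).
$$

Fix an $L^1$-dense sequence of strictly positive probability densities. Let $\hat g$ be its first member within $1/N$ of $\tilde g_+/\int\tilde g_+$. This rounding serves only to settle questions of measurability and uniqueness.

*Step 3 (A pilot rule).* Consider the working model $t\sim\hat g$, $y\mid t\sim N(t,\sigma^2)$. We choose a partition $B_1,\dots,B_M$ of $(0,1)$ and a label $J(t,y)\in\{1,\dots,M\}$.

- For the distribution, let $M=\lfloor N^{1/16}\rfloor$ and let the $B_m$ be consecutive intervals of length $1/M$. For $0<m<M$, let $Q_m(y)$ be the $m/M$ posterior quantile in the working model, projected on $[y-\log N,y+\log N]$. Put $J(t,y)=1+\#\{m:Q_m(y)<t\}$.
- For the interval, let $M=2$ and $B_1=[\alpha/2,1-\alpha/2]$. Choose a randomized interval $I(y)$ of length at most $C_\alpha=4z_{\alpha/4}/\alpha$. In the working model it should have coverage $1-\alpha$ and expected length at most $L_i(\hat g)+1/N$. Lemma A.5 shows that one exists. Put $J=1$ if $t\in I(y)$, and $J=2$ otherwise.

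Let $\lambda=(|B_1|,\dots,|B_M|)$. With $\hat g$ held fixed, let $P(t)\in\mathbb R^M$ be the probability vector of $J(t,t+\sigma Z)$.

*Step 4 (Exact calibration).* Put $\delta=N^{-1/8}$, $\epsilon=24N^{-1/16}$ and

$$
h=\tilde K*P-\lambda,\qquad \Delta_0=\frac1N\sum_{j=2}^Nh(W_j),\qquad \Delta(w)=\Delta_0+\frac{h(w)}N .
$$

With $\chi(x)=\min\{1,(2-\|x\|/\delta)_+\}$, define

$$
\Psi(w)=\chi(\Delta(w))\{h(w)-\Delta(w)\},\qquad \Pi=\lambda+(1-\epsilon)\,\phi*\Psi. \tag{3.2}
$$

Let $\gamma=(1-\epsilon)\chi(\Delta_0)$, and define $r:\mathbb R\to\mathbb R^M$ by

$$
\Pi=\gamma\,K*P+(1-\gamma)(\lambda+r). \tag{3.3}
$$

Write $\kappa_m(u)=|B_m\cap(0,u)|/\lambda_m$. Lemma A.4 shows that

$$
a^\circ(t,u)=\sum_m\kappa_m(u)\{\lambda_m+r_m(t)\}
$$

is a level function. Denote the quantiles of its predictive distribution by $q^\circ_u(y)$.

*Step 5 (Output).* The interval is

$$
I_i=\begin{cases}\mu_1-S+I(Y+S),&\text{with probability }\gamma,\\ \mu_1+[q^\circ_{\alpha/2}(Y),\,q^\circ_{1-\alpha/2}(Y)],&\text{with probability }1-\gamma.\end{cases} \tag{3.4}
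$$

The distribution $\hat F_i$ is given by (3.1), with $y=Y_i$ and

$$
\hat a(t,u)=\sum_m\kappa_m(u)\,\mathbb E^*\Pi_m(t-\mu_1). \tag{3.5}
$$

Here $\mathbb E^*$ averages over the artificial noise with the data held fixed. Thus $\hat F_i$ is a function of the data alone.

The following assumptions are needed only for the statements about efficiency.

1. The sampling variances satisfy $d\le D_i\le1$, for some $d>0$.
2. The distribution $G$ belongs to the class $\mathcal G_V$ of distributions with mean zero and variance at most $V$, for some $V>0$.

Constants $C$ and $c$ are positive and depend only on $d$, $V$ and, for intervals, $\alpha$. The procedures do not use $d$ or $V$. We now state the main results.

**THEOREM 3.1.** *Each $\hat F_i$ is a continuous, strictly increasing distribution function.*

(a) *For every $n$, $p$, design, sampling variances, $\beta$, $G$ and $i$,*
$$
\mathbb P\{\hat F_i(\theta_i)\le u\}=u,\qquad0\le u\le1.
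$$

(b) *Under Assumptions 1 and 2, if $n/p\ge16$, then*
$$
\frac1n\sum_{i=1}^n\mathbb E\int\{\hat F_i(t)-F_i(t)\}^2dt\le\frac C{\sqrt{\log(n/p)}}.
$$

**THEOREM 3.2.** (a) *For every $n$, $p$, design, sampling variances and $i$, the interval $I_i$ is exact.*

(b) *Under Assumptions 1 and 2, if $n/p\ge16$, then*
$$
\frac1n\sum_{i=1}^n\{\mathbb E|I_i|-L_i(G)\}\le C\,\frac{\log\log(n/p)}{\sqrt{\log(n/p)}}.
$$

(c) *Suppose the pilot rule is instead chosen among sets, with $L_i^{\rm set}$ in place of $L_i$. Then $I_i$ is still exact. Under Assumption 1, for each fixed $G\in\mathcal G_V$, we have $n^{-1}\sum_i\{\mathbb E|I_i|-L_i^{\rm set}(G)\}\to0$ as $n/p\to\infty$.*

When $p\le n^{1-\varepsilon}$ for a fixed $\varepsilon>0$, neither rate can be improved.

**THEOREM 3.3.** *Let Assumption 1 hold, let $\beta=0$, and let $n$ be sufficiently large.*

(a) *For any estimators $F_i'$, calibrated or not,*
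$$
\sup_{G\in\mathcal G_V}\frac1n\sum_i\mathbb E\int(F_i'-F_i)^2\ge\frac c{\sqrt{\log n}}.
$$

(b) *For any exact, possibly randomized intervals $I_i'$,*
$$
\sup_{G\in\mathcal G_V}\frac1n\sum_i\{\mathbb E|I_i'|-L_i(G)\}\ge c\,\frac{\log\log n}{\sqrt{\log n}}.
$$

(c) *If the intervals are only required to have coverage at least $1-\alpha$ on $\mathcal G_V$, the supremum in* (b) *is at least $c/\sqrt{\log n}$.*

Practitioners also ask about coverage given the observed data. The next corollary shows that the intervals from $\hat F_i$ are asymptotically correct in that sense too, at all levels simultaneously.

**COROLLARY 3.1.** *Under the conditions of Theorem 3.1*(b)*, suppose $G$ has a density bounded by $g_0$. Then*
$$
\frac1n\sum_i\mathbb E\sup_{0<u<1}\big|\mathbb P\{\theta_i\le\hat F_i^{-1}(u)\mid\mathbf Y\}-u\big|\le Cg_0^{1/3}\{\log(n/p)\}^{-1/6}.
$$

REMARK 1 (On the assumptions). In Theorems 3.1 and 3.2, $G$ may be discrete, skewed or degenerate. The case of a zero variance component, which the bootstrap theory excludes, is therefore covered. There is no rank or leverage condition, and $p/n\to0$ replaces $p^2/n\to0$. The efficiency bounds hold individually for each regular area. When $N\ge N_0$, the other areas form a fraction at most $6/N$ of the total.

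REMARK 2 (On fixed area means). The proof of exactness uses only exchangeability of $v_1,\dots,v_n$. Suppose the $D_i$ are equal, $\mathbf x_i\equiv1$, and the areas are first relabeled at random. Then $n^{-1}\sum_i\mathbb P(\theta_i\in I_i\mid\theta)=1-\alpha$ for every fixed $\theta\in\mathbb R^n$. This is the average coverage property of Armstrong, Kolesár and Plagborg-Møller (2022), with equality and in finite samples.

REMARK 3 (On the added noise). Given $\eta_1=t$, the pilot rule applied to $Y+S$ has label probabilities $(K*P)(t)$. This is an entire function of $t$ of exponential type $T$. Some such smoothing is unavoidable. The proof of Theorem 3.3(b) shows that the coverage function of every exact interval is entire, with growth of this kind in a wide strip. This is the source of the factor $\log\log n$.

REMARK 4 (On limitations). We rely on independent normal sampling errors with known variances, so general correlated mixed models are not covered. The interval (3.4) is randomized, although $\hat F_i$ is not. We do not claim the faster rates that smoothness of $G$ permits. The tuning constants were chosen to simplify the proofs, and $N_0$ is far larger than any real survey. The theorems establish what is attainable, and a practical version would need much better constants.

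## 4. A normal example

We now ask what protection against all $G$ costs when $G$ happens to be normal. Take $D_i\equiv1$ and $\mathbf x_i\equiv1$, as in the example of Chatterjee, Lahiri and Li (2008), and consider area 1. If $\theta_i\sim N(\mu,A)$, the oracle length is $2z_{\alpha/2}\sqrt{A/(1+A)}$. Let $\mathcal E_n(I)$ be the expected length of $I$ under this law, minus the oracle length.

Here there is a simple exact interval. Compute the sample variance $s_Y^2$ of $\lfloor n/2\rfloor$ other areas, and put $\hat A=\max(1,s_Y^2-1)$. For the remaining $n_2=n-1-\lfloor n/2\rfloor$ areas, form

$$
R_j=Y_j+(\hat A^2-1)^{1/2}Z_j',
$$

with independent standard normal $Z_j'$. Let $l=\lfloor\alpha(n_2+1)/2+U\rfloor$, where $U$ is uniform on $(0,1)$. Assume that $1\le\alpha(n_2+1)/2\le(n_2-1)/2$. In terms of the order statistics, define

$$
I^\dagger=\left[\frac{\hat AY_1+R_{(l)}}{1+\hat A},\ \frac{\hat AY_1+R_{(n_2+1-l)}}{1+\hat A}\right]. \tag{4.1}
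$$

With $\hat A$ replaced by 1 and $l$ fixed, this is an interval of Zhang and Tuoto (2026).

**THEOREM 4.1.** *Fix $\mu$, $A>0$ and $\alpha$.*

(a) *The interval* (4.1) *is exact. If $A\ge1$, then $\mathcal E_n(I^\dagger)=O(n^{-1})$.*

(b) *If $A<1$, any sequence of possibly randomized sets $I$ with coverage at least $1-\alpha$ for all $\beta$ and $G$ satisfies $\mathcal E_n(I)\ge n^{-A-o(1)}$.*

Thus robustness can be had at the parametric cost $n^{-1}$ precisely when the shrinkage factor $1/(1+A)$ is at most $1/2$. We have not determined the optimal rate for $A<1$.

## APPENDIX

We fix the area and drop the subscript from $L_i$. Put $\bar u=\min(u,1-u)$. The Cauchy–Schwarz inequality and Plancherel's identity give

$$
\|f\|_1^2\le\pi\int(1+t^2)f(t)^2dt=\tfrac12\int(|\check f|^2+|\check f'|^2). \tag{A.1}
$$

Let $\Lambda^2=\pi\int(1+t^2)\tilde K(t)^2dt$, so that $1\le\|\tilde K\|_1\le\Lambda$. We choose $N_0$ so that $N\ge N_0$ implies

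$$
k\ge2,\quad M\ge2,\quad\epsilon<1,\quad\min_m\lambda_m\ge N^{-1/16},\quad\Lambda\le N^{1/4}.
$$

The last requirement can be met by Lemma A.3.

**LEMMA A.1.** *For a level function $a$, the solution $F(\cdot\mid y)$ of* (3.1) *is a continuous, strictly increasing distribution function with quantiles $q_u(y)=\ell_u^{-1}(y)$. Moreover,*
$$
\mathbb P\{F(t\mid t+\sigma Z)\le u\}=a(t,u),\qquad|q_u(y)-y|\le\sqrt{2\log\{1/(c_0\bar u)\}}.
$$

PROOF. We have $\min(a,1-a)\ge c_0\bar u$, and $\Phi(-x)\le e^{-x^2/2}$ for $x\ge0$. Hence $|\ell_u(t)-t|$ obeys the stated bound, and $\ell_u$ is an increasing homeomorphism of $\mathbb R$. By (3.1), $F(t\mid y)-u$ has the same sign as $\ell_u(t)-y$. So $F(\cdot\mid y)$ is an increasing bijection onto $(0,1)$ with the stated quantiles. Finally, $F(t\mid t+\sigma Z)\le u$ if and only if $\Phi(-Z)\le a(t,u)$. $\square$

**LEMMA A.2.** *If $N\ge N_0$, at most $6n/N$ areas are not regular. For a regular area, the $\eta_j$ are i.i.d. and independent of the sampling errors in column $l_0$. Also $\eta_1=v_i+\zeta_1$ with $\zeta_1$ independent of $v_i$, and $\mathbb E\zeta_1^2\le2(V+1)/N$ under Assumption 2.*

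PROOF. Since $\operatorname{tr}H\le2Np$, at most $2N^2p$ columns have $H_{ll}>1/N$. So at most $4N^3p+2N\le6n/N$ areas are not regular.

Put $w_l=H_{l_0l}/(1-H_{l_0l_0})$. The identity $H\Xi=\Xi$ gives $\sum_{l\ne l_0}w_l\mathbf x_{jl}=\mathbf x_{jl_0}$ for every row $j$. Therefore

$$
\eta_j=v_{jl_0}-\sum_{l\ne l_0}w_l(v_{jl}+\tilde e_{jl}),
$$

where the $\tilde e_{jl}$ are independent standard normal variables. Different rows involve different variables and the same weights, which proves the claims about distributions. Finally, $\sum_{l\ne l_0}w_l^2=H_{l_0l_0}/(1-H_{l_0l_0})\le2/N$. $\square$

**LEMMA A.3.** *For $k\ge2$ and $T\ge1$,*
$$
\mathbb ES^2\le Ck^2/T^2,\qquad\mathbb P(|S|>4k/T)\le C2^{-k},\qquad\Lambda^2\le CT^3N^{1/4},
$$
*with absolute constants. For a regular area, under Assumption 2, $\mathbb E\|\hat g-g\|_1\le CN^{-1/4}$.*

PROOF. The variable $X=TS/(2k)$ has density proportional to $(\sin x/x)^{2k}$. This function is at least $2/3$ on $|x|\le k^{-1/2}$, so its integral is at least $k^{-1/2}$. Thus

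$$
\mathbb E(X^2;|X|>2)\le2\sqrt k\int_2^\infty x^{2-2k}dx\le16\cdot2^{-k},
$$

which gives the first two bounds. The third follows from (A.1), because $|\check K|\le1$, $|\check K'|\le\mathbb E|S|\le C$ and $e^{T^2}=N^{1/4}$.

By (A.1) and the inequality $1+t^2\le2\{1+(t-w)^2\}(1+w^2)$,

$$
\mathbb E\|\tilde g-g\|_1^2\le\frac\pi N\int(1+t^2)\,\mathbb E\tilde K(t-W_{2N})^2dt\le\frac{2(1+\mathbb EW_{2N}^2)\Lambda^2}N\le CN^{-1/2}.
$$

Finally, $\|\hat g-g\|_1\le2\|\tilde g-g\|_1+1/N$. $\square$

The next lemma is the main step.

**LEMMA A.4.** *For a regular area, $a^\circ$ is a level function with $c_0=3/4$, whatever the data. For every $\beta$ and $G$,*
$$
\mathbb E\,\Pi(\eta_1)=\lambda. \tag{A.2}
$$
*Under Assumption 2, $\mathbb E(1-\gamma)\le CN^{-1/16}$.*

PROOF. We have $\|h\|\le2\Lambda$ and $\phi*h=K*P-\lambda$. The coordinates of $h$ sum to zero, because $\int\tilde K=1$. By (3.2) and (3.3),

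$$
r=\frac{1-\epsilon}{1-\gamma}\,\phi*\Psi_0,\qquad\Psi_0(w)=\{\chi(\Delta(w))-\chi(\Delta_0)\}h(w)-\chi(\Delta(w))\Delta(w).
$$

In particular $\sum_mr_m=0$. The function $\chi$ is $1/\delta$-Lipschitz and vanishes when $\|x\|\ge2\delta$. Hence

$$
\|\Psi_0(w)\|\le\frac{4\Lambda^2}{N\delta}+2\delta\le6\delta .
$$

Since $1-\gamma\ge\epsilon$ and $\|\phi'\|_1\le1$, both $|r_m(t)|$ and $|r_m'(t)|$ are at most $6\delta/\epsilon\le\lambda_m/4$.

It follows that $a^\circ(t,\cdot)$ is a distribution function with density at least $3/4$. Integrating the $t$-derivative of this density from either end of $[0,1]$ gives $|\partial_ta^\circ|\le\bar u/4$. Concavity of $\phi\circ\Phi^{-1}$ gives

$$
\phi(\Phi^{-1}(a^\circ))\ge\sqrt{2/\pi}\,\min(a^\circ,1-a^\circ)\ge\bar u/2 .
$$

Therefore $\ell_u'=1-\sigma\,\partial_ta^\circ/\phi(\Phi^{-1}(a^\circ))\ge1/2$, and $a^\circ$ is a level function.

To prove (A.2), condition on $W_{N+1},\dots,W_{2N}$, which fixes $h$. Introduce an unobserved variable $W_1=\eta_1+Z_1$, with a new standard normal $Z_1$. Then

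$$
(\phi*\Psi)(\eta_1)=\mathbb E\{\Psi(W_1)\mid\eta_1,W_2,\dots,W_N\},\qquad\Psi(W_1)=\chi(\bar h)\{h(W_1)-\bar h\},
$$

where $\bar h=N^{-1}\sum_{j=1}^Nh(W_j)$. The $N$ bounded vectors $\chi(\bar h)\{h(W_j)-\bar h\}$ are exchangeable and sum to zero. So each has mean zero, which proves (A.2).

Still conditionally, $\mathbb Eh(W_j)=\int Pg-\lambda$. For the interval, $\int P\hat g=\lambda$. For the distribution, the same would hold without the projection in Step 3, and the projection does not change $J$ when $|t-y|<\log N$. In both cases

$$
\Big\|\int Pg-\lambda\Big\|\le\|\hat g-g\|_1+2\,\mathbb P(|Z|\ge\log N).
$$

The root mean square deviation of $\Delta_0$ from its conditional mean is at most $2\Lambda/\sqrt N$. Lemma A.3 now gives $\mathbb E\|\Delta_0\|\le CN^{-1/4}$ unconditionally. The last claim follows from $1-\gamma\le\epsilon+\|\Delta_0\|/\delta$. $\square$

We next show that the oracle loses little when small independent noise $\zeta$ is added to $v\sim G$. Let $G_\zeta$ be the law of $v+\zeta$. Let $\rho_u(x)=ux_++(1-u)(-x)_+$, and define

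$$
\mathcal R_u(G)=\inf_Q\mathbb E\rho_u(v-Q(v+\sigma Z))\le1 .
$$

The infimum is attained by the posterior $u$-quantile. It is concave in $u$, being an infimum of affine functions. If $[x]_y$ denotes the projection of $x$ on $[y-R,y+R]$, then

$$
\rho_u(t-[q]_y)-(|t-y|-R)_+\le\rho_u([t]_y-[q]_y)\le\rho_u(t-q). \tag{A.3}
$$

**LEMMA A.5.** *In the definitions of $L$ and $L^{\rm set}$, one may restrict to rules with coverage exactly $1-\alpha$ and size at most $C_\alpha$. Both quantities are $2C_\alpha$-Lipschitz in the $L^1$ distance between the joint laws of $(v,v+\sigma Z)$. If $d\le\sigma^2\le1$, then:*

(a) $\mathcal R_u(G_\zeta)\le\mathcal R_u(G)+C(\mathbb E\zeta^2)^{1/2}$.

(b) $L(G_\zeta)\le L(G)+2b+C\{\mathbb E|\zeta|+\mathbb P(|\zeta|>b)\}$ *for all $b>0$.*

(c) *For fixed $G$, $L^{\rm set}(G_\zeta)\le L^{\rm set}(G)+o(1)$ as $\mathbb E\zeta^2\to0$, uniformly in $\sigma$.*

PROOF. A rule with coverage at least $1-\alpha-x$ can be *repaired* by using $y\pm\sigma z_{\alpha/4}$ in its place with probability $\min(1,2x/\alpha)$. This restores coverage at least $1-\alpha$ and adds at most $C_\alpha x$ to the expected size.

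Suppose outputs larger than $C_\alpha$ occur with probability $x$. Replacing them by the point $\{y\}$ saves at least $C_\alpha x$, which pays for the repair. Mixing with $\{y\}$ removes any excess coverage. This proves the first claim. The Lipschitz claim follows by using such a rule under the other law and repairing it.

Write $Y_0=v+\sigma Z$ and $Y'=Y_0+\zeta$.

(a) Let $s^2=\mathbb E\zeta^2$. We may assume $0<s\le1$. Let $Q$ be the posterior $u$-quantile under $G$, take $R=1/s$, and put $\Gamma(v,y)=\rho_u([v]_y-[Q(y)]_y)\le2/s$. By (A.3) and the inequality $(x-R)_+\le x^2/(4R)$, predicting $v+\zeta$ by $[Q(Y')]_{Y'}$ has risk at most $\mathbb E\Gamma(v,Y')+2s$. Also $\mathbb E\Gamma(v,Y_0)\le\mathcal R_u(G)$.

Let $f_0$ and $f_1$ be the densities of $(v,Y_0)$ and $(v,Y')$ relative to $G\times$ Lebesgue measure. By convexity, $\mathcal H^2=\int(\sqrt{f_1}-\sqrt{f_0})^2\le s^2/(4d)$. Since $f_1-f_0=(\sqrt{f_1}-\sqrt{f_0})^2+2\sqrt{f_0}(\sqrt{f_1}-\sqrt{f_0})$,

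$$
\mathbb E\Gamma(v,Y')-\mathbb E\Gamma(v,Y_0)\le2\mathcal H^2/s+2\mathcal H\{\mathbb E\Gamma(v,Y_0)^2\}^{1/2}.
$$

The posterior puts mass at least $u$ on $v\le Q(Y_0)$ and at least $1-u$ on $v\ge Q(Y_0)$. Thus $\rho_u(Y_0-Q(Y_0))\le\mathbb E(|v-Y_0|\mid Y_0)$. Subadditivity of $\rho_u$ now gives $\mathbb E\Gamma(v,Y_0)^2\le4$, and (a) follows.

(b) Take a nearly optimal interval for $G$ with length at most $C_\alpha$. Apply it to $Y'$ and extend it by $b$ at each end. The laws of $(v,Y_0)$ and $(v,Y')$ differ by at most $C\mathbb E|\zeta|$ in total variation. So the expected length grows by at most $2b+C\mathbb E|\zeta|$. The coverage of $v+\zeta$ falls short by at most $C\mathbb E|\zeta|+\mathbb P(|\zeta|>b)$. Now repair the rule.

(c) It suffices to consider sequences with $\sigma_j\to\sigma$ and $\mathbb E\zeta_j^2\to0$. By the Lipschitz claim, $L^{\rm set}(G)$ is continuous in $\sigma$. Let $\varphi(t,y)$ be the inclusion probability of a nearly optimal set for $(G,\sigma)$. Its coverage and expected size are integrals of $\varphi$ against two Radon measures on $\mathbb R^2$. We may therefore take $\varphi$ continuous and compactly supported, with values in $[0,1]$, while changing both integrals arbitrarily little. Use the set $\{t:\varphi(t,y)>U\}$ with $U$ uniform. Its coverage and expected size under $(G_{\zeta_j},\sigma_j)$ converge to those under $(G,\sigma)$, by weak convergence. Repairing it proves (c). $\square$

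**PROOF OF THEOREM 3.1.** The direct method is exact and has bounded risk. By Lemma A.2 it suffices to treat a regular area; the case $N<N_0$ is absorbed in $C$.

Put $Q_0=-\infty$ and $Q_M=\infty$, and draw an independent uniform $U$. Define the randomized limit

$$
q_u^\sharp=\begin{cases}\mu_1-S+Q_{\lfloor Mu+U\rfloor}(Y+S),&\text{with probability }\gamma,\\ \mu_1+q_u^\circ(Y),&\text{with probability }1-\gamma.\end{cases}
$$

Hold the data of the other areas fixed. Let $\mathbb P_\theta$ refer to $Y_i\sim N(\theta,\sigma^2)$ and to all the artificial randomness. None of $\mu_1$, $\gamma$, $Q_m$ and $a^\circ$ involves $Y_i$. Since $\mathbb P(\lfloor Mu+U\rfloor\ge m)=\kappa_m(u)$, equations (3.3) and (3.5) and Lemma A.1 give

$$
\mathbb P_t(t\le q_u^\sharp)=\hat a(t,u).
$$

By (3.3), $\hat a(t,\cdot)$ is a distribution function with density at least $3\epsilon/4$. By dominated convergence, $\hat a$ is continuous in $t$.

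Let $\hat\ell_u(t)=t-\sigma\Phi^{-1}(\hat a(t,u))$. The events $\{Y_i\ge\hat\ell_u(t)\}$ and $\{t\le q_u^\sharp\}$ define tests of $\theta=t$ with equal size. The Neyman–Pearson lemma gives

$$
\mathbb P_\theta(Y_i\ge\hat\ell_u(t))\ge\mathbb P_\theta(t\le q_u^\sharp)\qquad\text{for }\theta\ge t, \tag{A.4}
$$

and the reverse inequality for $\theta\le t$. For $t<t'$ it follows that

$$
\mathbb P_{t'}(Y_i\ge\hat\ell_u(t))\ge\mathbb P_{t'}(t\le q_u^\sharp)>\mathbb P_{t'}(t'\le q_u^\sharp)=\mathbb P_{t'}(Y_i\ge\hat\ell_u(t')).
$$

The middle inequality is strict because $1-\gamma\ge\epsilon$ and $q_u^\circ$ is a homeomorphism. Hence $\hat\ell_u$ is strictly increasing, and $\hat a$ is a level function.

The error $e_i$ is independent of $\theta_i$ and of the other areas. So Lemma A.1 and (A.2) yield

$$
\mathbb P\{\hat F_i(\theta_i)\le u\}=\mathbb E\hat a(\theta_i,u)=\sum_m\kappa_m(u)\lambda_m=u .
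$$

This proves (a).

For (b), write $\hat q_u=\hat F_i^{-1}(u)$ and note that

$$
\rho_u(\theta-q)=u\int_{-\infty}^\theta1\{q<t\}dt+(1-u)\int_\theta^\infty1\{q\ge t\}dt. \tag{A.5}
$$

Since $\hat q_u\ge t$ if and only if $Y_i\ge\hat\ell_u(t)$, inequality (A.4) and its reverse imply

$$
\mathbb E\rho_u(\theta_i-\hat q_u)\le\mathbb E\rho_u(\theta_i-q_u^\sharp).
$$

Integrating (A.5) over $u$ gives the standard identity $\int(F(t)-1\{\theta\le t\})^2dt=2\int_0^1\rho_u(\theta-F^{-1}(u))du$. Because $F_i(t)$ is the conditional mean of $1\{\theta_i\le t\}$,

$$
\mathbb E\int(\hat F_i-F_i)^2=2\int_0^1\{\mathbb E\rho_u(\theta_i-\hat q_u)-\mathcal R_u(G)\}du. \tag{A.6}
$$

By Lemma A.1 with $c_0=3\epsilon/4$, the range $\bar u<1/M$ contributes at most $C\sqrt{\log N}/M$.

Now let $\bar u\ge1/M$. By Lemmas A.1 and A.4, the second branch of $q_u^\sharp$ contributes at most $CN^{-1/16}\sqrt{\log N}$ to its risk. The first branch contributes at most the risk of always using it. That is the risk of $Q_m$ under the prior $g$, averaged over $m=\lfloor Mu+U\rfloor\in\{1,\dots,M-1\}$.

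Put $R=\log N$. A rule that stays within $R$ of $y$ has risk at most $R+1$ at every parameter value. Compare $Q_m$ with the projected Bayes rule for $g$, passing from $g$ to $\hat g$ and back and using (A.3) twice. This shows that the $\rho_{m/M}$-risk of $Q_m$ under $g$ is at most

$$
\mathcal R_{m/M}(g)+2(R+1)\|\hat g-g\|_1+2\mathbb E(|Z|-R)_+ .
$$

Replacing $\rho_{m/M}$ by $\rho_u$ costs at most $(R+1)/M$. Since $\mathbb E(m/M)=u$, concavity gives $\mathbb E\mathcal R_{m/M}(g)\le\mathcal R_u(g)$. Finally, apply Lemma A.5(a) with $\zeta=\zeta_1+S$. Lemmas A.2 and A.3 give $\mathbb E\zeta^2\le C/T^2$, so $\mathcal R_u(g)\le\mathcal R_u(G)+C/T$.

Thus (A.6) is at most $C/T+CN^{-1/16}\log N\le C/\sqrt{\log(n/p)}$. $\square$

**PROOF OF THEOREM 3.2.** Again it suffices to treat a regular area. Given $\eta_1$ and $W_2,\dots,W_{2N}$, the two branches of (3.4) cover $\theta_i$ with probabilities $(K*P_1)(\eta_1)$ and $\lambda_1+r_1(\eta_1)$. By (3.3) and (A.2), the coverage is $\mathbb E\Pi_1(\eta_1)=1-\alpha$. This argument does not use the shape of the pilot set.

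The second branch has bounded length, by Lemma A.1. By Lemma A.5, the pilot rule has expected length at most $L(g)+1/N+3C_\alpha\|\hat g-g\|_1$ under $g$. Lemmas A.3 and A.4 then give

$$
\mathbb E|I_i|\le L(g)+CN^{-1/16}.
$$

Apply Lemma A.5(b) with $\zeta=\zeta_1+S$ and $b=5k/T$. By Lemmas A.2 and A.3,

$$
L(g)-L(G)\le C(k/T+2^{-k}+T^2/N)\le C(\log T)/T .
$$

This proves (b). For (c), use Lemma A.5(c) in the last step. The excess size is nonnegative because $I_i$ is exact. $\square$

**PROOF OF THEOREM 3.3.** In this proof $T=\sqrt{\log n}$. For an interval $I=I_i'$, let $b_j(t)$ be its coverage probability when $v_j$ is set equal to $t$ and the other effects are drawn from $G$. The total variation bound for normal shifts gives

$$
|b_i(t)-\mathbb P(t\in I)|\le C\,\mathbb E|t-v_i|,\qquad|\mathbb P(v_i\in I)-\mathbb E\,G(I)|\le C\,\mathbb E|v_i|. \tag{A.7}
$$

The second inequality follows by integrating the first.

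*Parts* (a) *and* (c). As in Carroll and Hall (1988), we use two distributions that agree at low frequencies. Take an even Schwartz function $\psi$ with $\check\psi=1$ on $[-1,1]$. Put $\psi_R(t)=\psi(t/R)/R$ and

$$
f=\phi+\psi_R-\phi*\psi_R .
$$

Then $\check f=1$ on $[-1/R,1/R]$, and $\nu=\int f_-\le\|\psi'\|_1/R$. Fix $R$ so that $\nu\le\alpha$, and define the probability measures

$$
H_0=\frac{\delta_0+f_-(t)\,dt}{1+\nu},\qquad H_1=\frac{f_+(t)\,dt}{1+\nu}.
$$

Let $G_0$ and $G_1$ be these laws scaled by $\tau=c_1/T$. They belong to $\mathcal G_V$ for large $n$.

The difference of the two densities of $Y_j$ has Fourier transform $\{\check f(\tau\omega)-1\}e^{-D_j\omega^2/2}/(1+\nu)$. This vanishes on $|\omega|\le1/(R\tau)$. By (A.1), the difference has $L^1$ norm at most $C\exp\{-d/(4R^2\tau^2)\}$, which is $O(n^{-2})$ for small $c_1$. The two laws of $\mathbf Y$ therefore differ by $O(1/n)$ in total variation.

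Given $Y_i=y$, the posterior of $v_i/\tau$ under $G_j$ has density proportional to $\exp\{(2y\tau t-\tau^2t^2)/(2D_i)\}$ relative to $H_j$. It converges to $H_j$ in total variation, uniformly over $|y|\le1$ and $D_i\in[d,1]$. Only $H_0$ has an atom at zero. Hence the two posterior distribution functions of $v_i$ have squared $L^2$ distance at least $c\tau$ on the event $|Y_i|\le1$. This event has probability at least $1/2$ for large $n$. By the triangle inequality, the risks of any $F_i'$ under $G_0$ and $G_1$ sum to at least $c\tau$. Averaging over $i$ proves (a).

For (c), validity under $G_1$ and (A.7) give

$$
1-\alpha\le\mathbb E_{G_1}G_1(I)+o(1)\le\mathbb E_{G_0}G_1(I)+o(1)\le C\tau^{-1}\mathbb E_{G_0}|I|+o(1).
$$

So $\mathbb E_{G_0}|I|\ge c\tau$. On the other hand $L_i(G_0)=0$, since $G_0(\{0\})\ge1-\alpha$.

*Part* (b). Put $w=T^{-1/2}$ and $\varrho=(1-\alpha)/(8w)$. Let $G$ have atoms of mass $(1-\alpha)/2$ at $\pm w$, and density $\varrho$ on $w<|t|<w+\alpha/(2\varrho)$. Then $G\in\mathcal G_V$ for large $n$, and $L_i(G)\le2w$. Let $x=\mathbb E|I|-2w$. We show that $x\ge c(\log T)/T$, and we may assume that $x\le(\log T)/T$.

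First, $I$ must nearly always contain $[-w,w]$. An interval that does not contain it has at most one of the atoms. So every interval satisfies

$$
G(I)\le1-\alpha+\varrho(|I|-2w)-2w\varrho\,1\{I\not\supset[-w,w]\}.
$$

Write $p_0=\mathbb P(I\not\supset[-w,w])$. Taking expectations and using (A.7), we obtain

$$
2wp_0\le x+C/T. \tag{A.8}
$$

Let $B=1-b_i$. By (A.7) and (A.8), $0\le B\le CT^{-1/2}\log T$ on $[-w,w]$.

Second, $B$ is analytic. The coverage under $(1-s)G+s\delta_t$ is a polynomial in $s$, and is constant by exactness. Its derivative at zero gives

$$
\sum_{j=1}^nb_j(t)=n(1-\alpha)\qquad\text{for every }t.
$$

For $j\ne i$, the effect $v_j$ enters only through $Y_j$. So $b_j$ is the convolution of a $[0,1]$-valued function with the $N(0,D_j)$ density. It extends to an entire function with $|b_j(t+\mathrm iy)|\le e^{y^2/(2d)}$. Therefore $B$ is entire and $|B(t+\mathrm iy)|\le2ne^{y^2/(2d)}$. Since $|B|\le1$ on $\mathbb R$, Hadamard's three lines theorem gives

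$$
|B(t+\mathrm iy)|\le e^{C_1T|y|},\qquad|y|\le T,
$$

where $C_1=2+1/(2d)$. Let $k=\lfloor(\log T)/8\rfloor$. Cauchy's estimate on circles of radius $k/(C_1T)$ yields $|B^{(k)}|/k!\le(eC_1T/k)^k$ on $\mathbb R$.

Third, we extrapolate. Put $s=1/(8eC_1T)$ and interpolate $B$ at the nodes $w-js$, $0\le j<k$. These lie in $[-w,w]$ for large $n$. For $t\in[w,w+ks]$, the Lagrange remainder is at most $(eC_1T/k)^k(2ks)^k=4^{-k}$. The absolute values of the Lagrange basis polynomials sum to at most

$$
\sum_{j=0}^{k-1}\frac{(2k)^{k-1}}{j!\,(k-1-j)!}\le(4e)^k\le T^{0.3}.
$$

Hence $B(t)\le CT^{-0.2}\log T+4^{-k}=o(1)$ on $[w,w+ks]$. By (A.7), $\mathbb P(t\in I)\ge1/2$ there for large $n$. It follows that

$$
\mathbb E|I|\ge2w(1-p_0)+ks/2 .
$$

With (A.8) this gives $2x\ge ks/2-C/T\ge c(\log T)/T$. The same $G$ serves for every area, which proves (b). $\square$

**PROOF OF COROLLARY 3.1.** The supremum in the corollary equals $X=\sup_t|\hat F_i(t)-F_i(t)|$. Let $f$ be the density of $Y_i$. The posterior density is at most $\Theta=Cg_0/f(Y_i)$. Monotonicity of $\hat F_i$ therefore gives $\int(\hat F_i-F_i)^2\ge X^3/(3\Theta)$. By Hölder's inequality,

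$$
\mathbb EX\le\Big\{3\,\mathbb E\int(\hat F_i-F_i)^2\Big\}^{1/3}(\mathbb E\Theta^{1/2})^{2/3}.
$$

After centering, (A.1) gives $\mathbb Ef(Y_i)^{-1/2}=\int\sqrt f\le\{\pi(2+V)\}^{1/2}$. Now average over $i$, and use Jensen's inequality and Theorem 3.1(b). $\square$

**PROOF OF THEOREM 4.1.** Write $z=z_{\alpha/2}$. Constants may now depend on $A$.

(a) The interval covers $\theta_1$ if and only if $\theta_1-\hat Ae_1$ lies between $R_{(l)}$ and $R_{(n_2+1-l)}$. Given $\hat A$, this variable and the $R_j$ are i.i.d. with a continuous law. The coverage is therefore $1-2\mathbb El/(n_2+1)=1-\alpha$.

Under normality the $R_j$ are conditionally $N(\mu,A+\hat A^2)$. The mean of the $l$th of $n_2$ standard normal order statistics is $\Phi^{-1}(l/(n_2+1))+O(1/n_2)$ when $l/n_2$ stays away from 0 and 1 [David and Nagaraja (2003), Section 4.6]. Hence

$$
\mathbb E|I^\dagger|=\{2z+O(n^{-1})\}\,\mathbb Ef(\hat A),\qquad f(x)=\frac{\sqrt{A+x^2}}{1+x}.
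$$

Here $f(A)=\sqrt{A/(1+A)}$ and $f'(x)=(x-A)(1+x)^{-2}(A+x^2)^{-1/2}$. For $A\ge1$ we get $0\le f(\hat A)-f(A)\le(\hat A-A)^2$. Also $\mathbb E(\hat A-A)^2\le\operatorname{Var}(s_Y^2)=O(n^{-1})$, which proves (a).

(b) By translation, take $\mu=0$. Put $s^2=A/(1+A)$. Under the normal law, $\xi=(\theta_1-s^2Y_1)/s$ is standard normal and independent of the data. Let $\tilde I=(I-s^2Y_1)/s$. Let $E$ be the symmetric difference of $\tilde I$ and $[-z,z]$, and put $X=\int_E\phi$. We have

$$
\int_E|\phi-\phi(z)|=\phi(z)(|\tilde I|-2z)-\Big\{\int_{\tilde I}\phi-(1-\alpha)\Big\}.
$$

By validity, the right side has expectation at most $\phi(z)\mathcal E_n(I)/s$. The set $\{|\phi-\phi(z)|\le\tau\}$ has normal measure at most $C\tau$. Taking $\tau=X/(2C)$ shows that the left side is at least $cX^2$. Thus

$$
\mathbb EX^2\le C\,\mathcal E_n(I). \tag{A.9}
$$

Let $\Omega$ be the smallest number with $\Omega\ge\sqrt{\log n}$ and $\sin(\Omega z)=1$, and put $\omega=\Omega/s$. Define

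$$
f(t)=\tfrac12(\cos\omega t-e^{-A\omega^2/2}).
$$

Then $|f|\le1$ and $\mathbb Ef(\theta_1)=0$. Let $\mathbb P'$ correspond to effects with density $1-f$ relative to $N(0,A)$. The likelihood ratio of $(\theta_1,\mathbf Y)$ is $\{1-f(\theta_1)\}\mathcal Z$, where

$$
\mathcal Z=\prod_{j\ge2}\big[1-\mathbb E\{f(\theta_j)\mid Y_j\}\big].
$$

Each conditional expectation has mean zero and modulus at most $e^{-\Omega^2/2}\le n^{-1/2}$. So $\mathbb E\mathcal Z^2\le e$. Validity under $\mathbb P'$ gives

$$
1-\alpha\le\mathbb P'(|\xi|\le z)+\mathbb P'(\xi\in E)\le1-\alpha-b_n+2(e\,\mathbb EX^2)^{1/2},
$$

where $b_n=\mathbb E\{f(\theta_1);|\xi|\le z\}$.

Now $\theta_1=s^2Y_1+s\xi$, and $s^2Y_1\sim N(0,As^2)$ is independent of $\xi$. Therefore

$$
2b_n=e^{-A\Omega^2/2}\int_{-z}^z\cos(\Omega t)\phi(t)\,dt-(1-\alpha)e^{-A\Omega^2/(2s^2)}.
$$

Two integrations by parts show that the integral is $2\phi(z)/\Omega+O(\Omega^{-2})$. Since $s<1$ and $\Omega^2=(1+o(1))\log n$, we obtain $b_n=n^{-A/2-o(1)}$. With (A.9), this gives $\mathcal E_n(I)\ge cb_n^2=n^{-A-o(1)}$. $\square$
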